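\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}{\mathrm{tan}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}

\title[Inductionless MHD at large Hartmann number]
{Inductionless Magnetohydrodynamics in a Container:
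Global Regularity at Large Hartmann Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional inductionless magnetohydrodynamic equations
with a uniform imposed field, in an arbitrary smooth bounded container whose
no-slip wall is either insulating or perfectly conducting.  We prove that
\(H^1\) data of any size generate global strong solutions once the Hartmann
number is large enough, even under a force proportional to the Hartmann number.
There is then a single steady state, and it attracts every Leray--Hopf solution
exponentially on the Hartmann time scale.  The proof uses an inequality by which
the electric current controls the kinetic energy on slices transverse to the
field.  Together with tangential energy estimates, it reduces the problem to a
non-concentration property of the linear flow.  For conducting walls this
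property follows from the absence of current-free flows.  For insulating walls
we obtain it by identifying the variational limit of the dissipation, with no
hypothesis on the set where the field is tangent to the wall.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A liquid metal in a uniform magnetic field is usually described by the
inductionless, or quasi-static, equations of magnetohydrodynamics (MHD).  In
viscous units, with the field along \(e=(0,0,1)\), they read
\begin{equation}
\label{eq:mhd}
\begin{gathered}
  u_t+u\cdot\nabla u-\Delta u+\nabla p=M^2\,j\times e+f,
  \qquad \dv u=0,\\
  j=u\times e-\nabla\varphi,\qquad \dv j=0.
\end{gathered}
\end{equation}
Here \(j\) is the current, \(\varphi\) is the electric potential, and \(M\) is
the Hartmann number.  The Lorentz force is an operator of order zero in \(u\),
so the system is as supercritical as the Navier--Stokes equations.  A strong
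field is nevertheless expected to make the flow columnar and eventually laminar
\cite{SommeriaMoreau}.  Gallet and Doering proved long-time
two-dimensionalization for suitably forced flows in a layer, and noted that their
analysis cannot accommodate no-slip walls \cite{GalletDoering}.  Between no-slip
walls, Poth\'erat and Alboussi\`ere bounded the attractor dimension under the
assumption that solutions are smooth and that a compact attractor exists
\cite{PotheratAlboussiere}.  Large global solutions are known for the full MHD
system in a strong field in the whole space, where Alfv\'en waves separate
\cite{BSS,CaiLei,HeXuYu,WeiZhang}, and for rapidly rotating fluids on tori and
in the whole space \cite{BMN,CDGG}.  To our knowledge, it has remained open
whether a strong field prevents singularities of \eqref{eq:mhd} in a container
with no-slip walls.

This paper shows that it does, in every smooth bounded container
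\(\Omega\subset\R^3\), for insulating and for perfectly conducting walls.  We
allow forces \(f=Mg\), which is the size needed to sustain a flow of order one
against Hartmann friction.  Theorem~\ref{thm:main} states that, for data in any
given ball of \(H^1\) and all sufficiently large \(M\), the strong solution is
global.  Moreover, all Leray--Hopf solutions converge to one steady state, at a
rate at least proportional to \(M\).  The theorem also identifies the strong
limit of the flow on the time scale \(1/M\).

Let \(U\) solve the linear part of \eqref{eq:mhd} with the same data, and put
\(w=u-U\).  If \(Q\) denotes the sum of the viscous and Joule dissipations and
\(b\) the usual trilinear form, then
\begin{equation}
\label{eq:error-intro}
  \frac12\frac{d}{dt}|w|^2+Q(w)=-b(U,U,w)+b(w,w,U).
\end{equation}
The rapid decay of the linear flow does not by itself control the right-hand
side, because the field also creates small scales.  These include Hartmann layers
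of thickness \(M^{-1}\), and further layers issuing from the
\emph{characteristic set} \(\Sigma\subset\partial\Omega\) on which the field is
tangent to the wall \cite{Roberts,Shercliff}.  Rigorous stability results for
Hartmann layers over flat walls can be found in \cite{DDG,GVP}.  In a general
container \(\Sigma\) may be very irregular, and we do not attempt a
boundary-layer expansion near it.

We use instead the identity \(\curl j=\partial_3u\).  It implies that the energy
of \(u\) on a slice transverse to the field is at most \(CQ(u)/M\).  Combined
with estimates for one derivative tangent to the wall, this makes the
nonlinearity critical uniformly in \(M\), as it is in two dimensions.  To pass
from criticality to global regularity, one further fact suffices: the tangential
derivatives of \(U\) must be \(o(M^{1/2})\) in \(L^2\), where the energy method
gives \(O(M^{1/2})\).  This excludes concentration of the linear flow in columns
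of width \(M^{-1/2}\).

The proof of that fact depends on the flows that carry no current.  With a
\emph{conducting wall} there are none, and weak compactness is enough.  With an
\emph{insulating wall}, columns of fluid can circulate without current along
contours of constant depth.  These are the flows of Kulikovskii's formal theory
\cite{Kulikovskii,Alboussiere}; see \cite{CFG} for their counterpart in rotating
fluids.  We prove that \(Q/M\) converges, in the sense of Mosco \cite{Mosco}, to
the Hartmann friction form on this space.  The main step is that every
current-free flow of finite friction can be approximated by ones that vanish
near \(\Sigma\).  It rests on a Morse--Sard property of the electric potential
on \(\Sigma\).

Several of the tools are borrowed.  The product estimates are variants of the
anisotropic Ladyzhenskaya inequalities in \cite{CaoWu}.  Tangential derivatives
are used to obtain bounds that are uniform across boundary layers, as in
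\cite{MasmoudiRousset}.  The estimates for \(u_t\), with and without time
weights, follow \cite{Ladyzhenskaya,Heywood}.

Section~\ref{sec:setting} fixes the functional setting.
Section~\ref{sec:aniso} proves the slice, product, and tangential estimates.
Section~\ref{sec:kernel} describes the current-free flows, and
Section~\ref{sec:limit} computes the limit of the stationary linear problem.
Section~\ref{sec:linear} derives uniform bounds for the linear flow.  The main
theorem is stated and proved in Section~\ref{sec:global}.
Section~\ref{sec:conclusion} discusses its scope, and
Appendix~\ref{sec:local} contains the local theory.

\section{Preliminaries and the inductionless system}
\label{sec:setting}

Throughout, \(\Omega\subset\R^3\) is a bounded domain with \(C^\infty\) boundary
and outward normal \(n\), and \(M\ge1\).  We call \(e\) the vertical direction
and write \(x_h=(x_1,x_2)\), \(u_h=(u_1,u_2)\).

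\subsection{Functional setting}

Let
\[
  H=\{u\in L^2(\Omega)^3:\dv u=0,\ u\cdot n=0\},
  \qquad
  V=H^1_0(\Omega)^3\cap H.
\]
We write \((\cdot,\cdot)\) and \(|\cdot|\) for the inner product and norm of
\(L^2\), and \(\|u\|=|\nabla u|\).  Under an integral sign, and in statements
described as pointwise, \(|\cdot|\) is the Euclidean norm.  Thus
\(|u\otimes v|^2=\int_\Omega|u|^2|v|^2\,dx\).  Functions in \(H^1_0(\Omega)\)
are extended by zero.

Let \(P_\sigma\) be the orthogonal projection onto \(H\), and let
\(A=-P_\sigma\Delta\), with \(D(A)=H^2(\Omega)^3\cap V\).  Put
\(b(u,v,w)=\langle B(u,v),w\rangle=\int_\Omega(u\cdot\nabla v)\cdot w\,dx\).
For \(u,v,w\in V\),
\begin{equation}
\label{eq:b}
  b(u,v,w)=-b(u,w,v),
  \qquad
  |b(u,v,w)|\le|u\otimes w|\,\|v\|.
\end{equation}

\subsection{The current operator}

The \emph{admissible potentials} are the elements of \(H^1(\Omega)\) if the wall
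is insulating, and those of \(H^1_0(\Omega)\) if it is conducting.  Let \(\Pi\)
be the orthogonal projection of \(L^2(\Omega)^3\) onto the complement of their
gradients.  The current generated by \(u\in H\) is
\[
  Ju=\Pi(u\times e)=u\times e-\nabla\varphi.
\]
This encodes \(\dv j=0\), together with \(j\cdot n=0\) in the insulating case
and \(\varphi=0\) on \(\partial\Omega\) in the conducting case.  In both cases,
\begin{equation}
\label{eq:curl}
  |Ju|^2+|\nabla\varphi|^2\le|u|^2,
  \qquad
  \curl Ju=\partial_3u\quad\text{in }\Omega.
\end{equation}
The total dissipation is the form
\[
  Q(u,v)=(\nabla u,\nabla v)+M^2(Ju,Jv),
  \qquad Q(u)=Q(u,u),
\]
on \(V\).  Its self-adjoint operator is \(L=A+M^2J^*J\), with domain \(D(A)\).
With the no-slip condition and \(f=Mg\), where \(g\in H\) is independent of time,
\eqref{eq:mhd} becomes
\begin{equation}
\label{eq:main}
  u_t+Lu+B(u,u)=Mg,\qquad u(0)=u_0.
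\end{equation}

\subsection{Weak and strong solutions}

A \emph{Leray--Hopf solution} is a weakly continuous \(u:[0,\infty)\to H\) that
belongs to \(L^2_{\rm loc}([0,\infty);V)\), solves \eqref{eq:main} in \(V'\),
and satisfies
\[
  \tfrac12|u(t)|^2+\int_s^tQ(u)\le\tfrac12|u(s)|^2+M\int_s^t(g,u)
  \qquad(t\ge s)
\]
for \(s=0\) and for almost every \(s>0\).  The Galerkin method provides one for
each \(u_0\in H\).

\begin{proposition}[Local theory and the initial layer]
\label{prop:local}
Let \(u_0\in V\) and \(g\in H\).
\begin{enumerate}
\item[(i)] There is a unique maximal strong solution \(u\in C([0,T_*);V)\), with
\(Au,u_t\in L^2(0,T;H)\) for \(T<T_*\).  On compact subintervals of
\((0,T_*)\), one has \(u_t\in C(H)\cap L^2(V)\) and \(u_{tt}\in L^2(V')\).  If
\(T_*<\infty\), then \(\|u(t)\|\) is unbounded.  Every Leray--Hopf solution with
datum \(u_0\) equals \(u\) on \([0,T_*)\).
\item[(ii)] There is \(c_0=c_0(\Omega)\in(0,1]\) with the following property.
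If \(\|u_0\|+|g|\le R_1\) and \(M\ge M_1(\Omega,R_1)\), then
\(T_*>t_0:=c_0M^{-2}\) and
\begin{equation}
\label{eq:initial}
  \sup_{[0,t_0]}Q(u)+\int_0^{t_0}|u_t|^2\,dt\le C(\Omega,R_1)M^2.
\end{equation}
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{sec:local}.

\section{Slices, tangential fields, and anisotropic estimates}
\label{sec:aniso}

In this section all constants depend only on \(\Omega\), and the wall may be of
either type.

\subsection{Adapted charts}

Cover \(\overline\Omega\) by finitely many balls \(O_k\), each carrying a
volume-preserving diffeomorphism \(X=X^k\) of \(\R^3\).  After a rotation about
\(e\), we may take it to have one of the following forms, with
\(\gamma\in C_c^\infty(\R^2)\):
\begin{enumerate}
\item[(a)] \(X=x\), and \(\overline{O_k}\subset\Omega\);
\item[(b)] \(X=(x_1,x_2,x_3-\gamma(x_1,x_2))\), and \(\partial\Omega=\{X_3=0\}\)
in \(O_k\);
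\item[(c)] \(X=(x_1,x_2-\gamma(x_1,x_3),x_3)\), and \(\partial\Omega=\{X_2=0\}\)
in \(O_k\).
\end{enumerate}
The \emph{normal index} is \(\nu=3\) in case (b) and \(\nu=2\) in case (c).  All
other indices, including all three in case (a), are \emph{tangential}.  In every
chart, \(\partial_3X_3=1\) and the index \(1\) is tangential.

Fix \(\chi_k\in C_c^\infty(O_k)\) with \(\sum_k\chi_k=1\) on
\(\overline\Omega\), and \(\tilde\chi_k\in C_c^\infty(O_k)\) equal to \(1\) near
\(\supp\chi_k\).  For a tangential index \(i\), set
\[
  Z=\pm\nabla(\tilde\chi_kX_\nu)\times\nabla X_l,
  \qquad\{i,l,\nu\}=\{1,2,3\},
\]
where in case (a) \(\nu\) is any index other than \(i\).  This field is smooth,
divergence-free, and tangent to \(\partial\Omega\).  With the appropriate sign,
\(Z\cdot\nabla=\partial/\partial X_i\) near \(\supp\chi_k\).  Let \(\mathcal Z\)
be the finite family of these fields.

\begin{definition}[Tangential and slice norms]
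For a scalar or vector function \(v\in H^1_0(\Omega)\), put
\[
  |v|_\tn=|v|+\sum_{Z\in\mathcal Z}|Z\cdot\nabla v|,
  \qquad
  [v]^2=\max_k\sup_{z\in\R}\int_{\{X^k_3=z\}}|v|^2\,dX^k_1\,dX^k_2.
\]
\end{definition}

Note that \(|v|_\tn\le C\|v\|\).  On divergence-free fields we use the Lie
derivative
\[
  D_Zu=Z\cdot\nabla u-u\cdot\nabla Z=\curl(u\times Z).
\]
It maps \(V\) into \(H\) and \(D(A)\) into \(V\), and \(|u|_\tn\) is equivalent
to \(|u|+\sum_Z|D_Zu|\).  For \(u\in D(A)\), we write
\(Q_1(u)=Q(u)+\sum_ZQ(D_Zu)\).

\subsection{Control of slices by the current}

The next lemma is a version of the Lions--Magenes trace inequality in which
\(x_3\) plays the role of time.  No boundary condition is imposed on \(F\).

\begin{lemma}[Slice inequality]
\label{lem:slice}
Let \(v\in H^1_0(\Omega)\) satisfy \(\partial_3v=\dv F+F_0\) in \(\Omega\), with
\(F,F_0\in L^2\).  Then
\[
  [v]^2\le C\bigl(|F|\,\|v\|+|F_0|\,|v|\bigr).
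\]
\end{lemma}

\begin{proof}
Fix a chart, \(z\in\R\), and \(\delta>0\).  Let \(E(z)\) be the integral of
\(v^2\) over \(\{X_3=z\}\), and let \(\bar E\) be the mean of \(E\) over
\([z,z+\delta]\).  Let \(\phi\) be the continuous function that is \(0\) below
\(z\), \(1\) above \(z+\delta\), and linear in between.  We test the equation
with \(\phi(X_3)v\in H^1_0(\Omega)\).  Since \(\partial_3X_3=1\), the left-hand
side gives \(-\bar E/2\).  Hence
\[
  \tfrac12\bar E\le|F|\,\|v\|+C\delta^{-1/2}|F|\,\bar E^{1/2}+|F_0|\,|v|.
\]
The fundamental theorem of calculus in \(X_3\) gives
\(E(z)\le2\bar E+C\delta\|v\|^2\).  Therefore
\[
  E(z)\le C\bigl(|F|\,\|v\|+\delta^{-1}|F|^2+\delta\|v\|^2+|F_0|\,|v|\bigr),
\]
and it remains to take the infimum over \(\delta\).
\end{proof}

\begin{corollary}[Hartmann gap]
\label{cor:gap}
There are \(C,\lambda>0\) such that, for all \(u\in V\) and \(M\ge1\),
\begin{equation}
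\label{eq:gap}
  [u]^2\le C|Ju|\,\|u\|\le\frac CM\,Q(u),
  \qquad
  \lambda M|u|^2\le Q(u).
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:slice} to each component of \eqref{eq:curl}, and use
\(|u|\le C[u]\).
\end{proof}

\begin{remark}[Observability form]
In particular, \(|u|^2\le\delta\|u\|^2+C\delta^{-1}|Ju|^2\) for all
\(\delta>0\).  An inequality of this type, obtained by compactness, is used in
\cite{Gantumur} to absorb the two-dimensional nonlinearity by means of a
degenerate damping.  We use \eqref{eq:gap} for the same purpose, but in three
dimensions we need the slice norm on the left.
\end{remark}

\subsection{Product estimates}

\begin{lemma}[Anisotropic products]
\label{lem:product}
For \(v,y\in H^1_0(\Omega)\),
\begin{equation}
\label{eq:P0}
  |v\otimes y|^2\le C[v]\,|v|_\tn\,[y]\,\|y\|.
\end{equation}
Moreover, for \(y\in V\),
\begin{align}
\label{eq:P1}
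  |u\otimes y|^2&\le\kappa(u)Q(y),&&u\in V,\\
\label{eq:P2}
  |u\otimes y|^2&\le CM^{-1}\bigl(Q(u)Q_1(u)\bigr)^{1/2}|y|\,\|y\|,&&u\in D(A),
\end{align}
where, for a suitable constant \(C_1\),
\begin{equation}
\label{eq:kappa}
  \kappa(u):=C_1M^{-1/2}\bigl(|Ju|\,\|u\|\bigr)^{1/2}|u|_\tn
  \le C_1M^{-1}Q(u)^{1/2}|u|_\tn.
\end{equation}
\end{lemma}

\begin{proof}
Fix a chart, and let \(|\cdot|_z\) be the \(L^2\)-norm on \(\{X_3=z\}\).  For
almost every \(z\),
\begin{align*}
  |\chi_kv\otimes y|_z^2
  &\le\int\sup_{X_1}|\chi_kv|^2\,dX_2\int\sup_{X_2}|y|^2\,dX_1\\
  &\le4|\chi_kv|_z\,|\partial_{X_1}(\chi_kv)|_z\,|y|_z\,|\partial_{X_2}y|_z.
\end{align*}
The derivative \(\partial_{X_1}\) is tangential.  Integrating in \(z\), with the
first and third factors bounded by their suprema, gives \eqref{eq:P0}.  Then
\eqref{eq:P1} follows from \eqref{eq:gap}.  For \eqref{eq:P2}, bound the first
two factors by their suprema instead.  Then use
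\([Z\cdot\nabla u]\le[D_Zu]+C[u]\), and apply \eqref{eq:gap} to \(u\) and
\(D_Zu\).
\end{proof}

For the self-interaction of a single field, incompressibility gives more.

\begin{lemma}[Self-interaction]
\label{lem:self}
For \(u,w\in V\),
\[
  |b(u,u,w)|^2\le
  C\Bigl(\kappa(u)|u|_\tn^2
  +M^{-1/2}|u|_\tn\bigl(|Ju|\,|u|_\tn+|u|^2\bigr)^{1/2}\|u\|^2\Bigr)Q(w).
\]
\end{lemma}

\begin{proof}
In a chart, put \(u^i=u\cdot\nabla X_i\).  Then
\(u\cdot\nabla=\sum_iu^i\partial_{X_i}\), and \(\sum_i\partial_{X_i}u^i=0\)
because \(X\) preserves volume.  We split \(b(u,u,w)\) into the terms
\((\chi_ku^i\partial_{X_i}u,w)\).  Those with \(i\) tangential are bounded by
\(C|u\otimes w|\,|u|_\tn\), and \eqref{eq:P1} applies.

The normal term is bounded by \(C|Nw|\,\|u\|\), where
\(N=\chi_ku^\nu\in H^1_0(\Omega)\).  The divergence condition expresses
\(\partial_{X_\nu}u^\nu\) through tangential derivatives, so
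\(\|N\|\le C|u|_\tn\).  Write \(N=\alpha\cdot u\), with
\(\alpha=\chi_k\nabla X_\nu\).  By \eqref{eq:curl},
\[
  \partial_3N=\dv(Ju\times\alpha)+Ju\cdot\curl\alpha+\partial_3\alpha\cdot u.
\]
Lemma~\ref{lem:slice} gives \([N]^2\le C(|Ju|\,|u|_\tn+|u|^2)\).  Finally,
\eqref{eq:P0} and \eqref{eq:gap} give
\(|Nw|^2\le C[N]\,|u|_\tn M^{-1/2}Q(w)\).
\end{proof}

\subsection{The tangential energy inequality}

\begin{lemma}[Tangential energy inequality]
\label{lem:tangential}
Let \(\vartheta\in\{0,1\}\), and let \(v\) be a strong solution of
\(v_t+Lv+\vartheta B(v,v)=Mg\).  For \(Z\in\mathcal Z\), the field \(y=D_Zv\)
satisfies, for almost every \(t\),
\begin{align*}
  \frac{d}{dt}|y|^2+Q(y)
  &\le C\bigl(|v_t|+M^2|Jv|\bigr)|y|+C\bigl(\|v\|^2+M^2|v|^2+M^2|g|^2\bigr)\\
  &\quad+C_2\vartheta\bigl(|v\otimes y|^2+|v\otimes v|^2\bigr).
\end{align*}
\end{lemma}

\begin{proof}
For almost every \(t\), we have \(y,v_t\in V\).  We pair the equation with
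\(\psi=-D_Zy\in H\), which eliminates the pressure.  For any \(F\in L^2\),
\begin{equation}
\label{eq:adjoint}
  (F,\psi)=\langle Z\cdot\nabla F,y\rangle_{H^{-1},H^1_0}+(F,y\cdot\nabla Z).
\end{equation}
Taking \(F=v_t\) gives
\((v_t,\psi)=\frac12\frac{d}{dt}|y|^2+O(|v_t|\,|y|)\).

The commutator of \(\Delta\) with \(Z\cdot\nabla\) has order two, so it maps
\(H^1\) to \(H^{-1}\).  Since \(Z\cdot\nabla v=y+v\cdot\nabla Z\), taking
\(F=-\Delta v\) gives \((Av,\psi)=\|y\|^2+O(\|v\|\,\|y\|)\).  Similarly, the
commutator of \(\dv\) with \(Z\cdot\nabla\) maps \(L^2\) to \(H^{-1}\).  Taking
\(F=\dv(v\otimes v)\) gives
\[
  |b(v,v,\psi)|\le C\bigl(|v\otimes y|+|v\otimes v|\bigr)\|y\|.
\]
The force contributes at most \(CM|g|\,\|y\|\).

It remains to treat the Joule term.  Let \(j=Jv=v\times e-\nabla\varphi\).
Elliptic regularity gives \(\varphi\in H^2\), so \(j\in H^1\).  Integration by
parts yields
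\[
  (Jv,J\psi)=(j,\psi\times e)=(D_Zj,y\times e)+O(|j|\,|y|).
\]
The field \(D_Zj=\curl(j\times Z)\) is divergence-free.  In the insulating case
\(j\times Z\) is normal to the wall, so \(D_Zj\) is tangent to it.  Thus
\(D_Zj=\Pi D_Zj\) in both cases.  On the other hand, \eqref{eq:curl} gives
\[
  D_Zj=y\times e-\nabla(Z\cdot\nabla\varphi)+r,\qquad|r|\le C|v|,
\]
and \(Z\cdot\nabla\varphi\) is an admissible potential because \(Z\) is tangent
to the wall.  Hence \(D_Zj=Jy+\Pi r\), and
\[
  (Jv,J\psi)\ge|Jy|^2-C|v|\,|Jy|-C|Jv|\,|y|.
\]
We multiply this by \(M^2\), add the other terms, and apply Young's inequality.
\end{proof}

\section{Current-free flows and the two wall regimes}
\label{sec:kernel}

By \eqref{eq:gap}, no nonzero element of \(V\) is current-free.  The no-slip
condition is lost as \(M\to\infty\), however, and the relevant space is
\[
  K=\{u\in H:Ju=0\}.
\]

\subsection{Conducting walls}

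\begin{lemma}[Trivial kernel]
\label{lem:conducting}
If the wall is conducting, then \(K=\{0\}\).
\end{lemma}

\begin{proof}
Let \(u\times e=\nabla\varphi\) with \(\varphi\in H^1_0(\Omega)\).  Then
\(\partial_3\varphi=0\), so \(\varphi=0\) and \(u=u_3e\).  The zero extension of
\(u\in H\) is divergence-free in \(\R^3\).  It is therefore independent of
\(x_3\), and it vanishes.
\end{proof}

\subsection{Insulating walls: columnar flows}
\label{ss:columns}

For the rest of this section the wall is insulating.  Put
\[
  \Sigma=\{x\in\partial\Omega:n_3=0\},
  \qquad
  \Gamma_-=\{x\in\partial\Omega:n_3<0\}.
\]
A \emph{chord} is a component of the intersection of \(\Omega\) with a vertical
line.  Each \(\xi\in\Gamma_-\) is the lower end of one chord, whose upper end we
call \(\tau(\xi)\).  Let
\[
  \Lambda=\{\xi\in\Gamma_-:\tau(\xi)\notin\Sigma\}.
\]
By the implicit function theorem, \(\Lambda\) is open and \(x_h\) is a local
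coordinate on it, with \(dx_h=|n_3|\,dS\).  The chords over \(\Lambda\) are
\(\{\gamma_-<x_3<\gamma_+\}\), for smooth functions \(\gamma_\pm\) on
\(\Lambda\).  They fill an open subset of \(\Omega\).  This subset has full
measure, since the horizontal projection of \(\Sigma\) is null by Sard's theorem.
Set
\[
  \ell=\gamma_+-\gamma_-,\qquad\sigma=(x_3-\gamma_-)/\ell.
\]
We identify functions on \(\Lambda\) with functions that are constant on these
chords.  A function that is smooth up to the ends of the chords, and supported
over a compact subset of \(\Lambda\), extends by zero to a smooth function on
\(\overline\Omega\).

By \eqref{eq:curl}, \(K\) is contained in \(K'=\{u\in H:\partial_3u=0\}\).  Every
\(u\in K'\) satisfies
\begin{equation}
\label{eq:constraints}
  \dv_hu_h=0,\qquad u_3=u_h\cdot\nabla_h\gamma_-=u_h\cdot\nabla_h\gamma_+
  \qquad\text{on }\Lambda.
\end{equation}
Indeed, take \(\psi\in C_c^\infty(\Lambda)\) and a smooth \(\phi\) supported
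close to \(0\).  Orthogonality of \(u\) to the gradient of
\(\psi\,\phi(x_3-\gamma_-)\) says that
\[
  \Bigl(\int_0^\infty\phi\Bigr)\int_\Lambda u_h\cdot\nabla_h\psi\,dx_h
  =\phi(0)\int_\Lambda\psi\,(u_3-u_h\cdot\nabla_h\gamma_-)\,dx_h.
\]
Since \(\phi\) is arbitrary, both integrals over \(\Lambda\) vanish.  The upper
end is treated in the same way.

For a divergence-free horizontal field \(W\) on \(\Lambda\) and a function
\(\Theta\) on the chords, define
\begin{equation}
\label{eq:Uform}
  \mathcal U[W,\Theta]=\bigl(W\partial_3\Theta,\,-W\cdot\nabla_h\Theta\bigr).
\end{equation}
This field is divergence-free and tangent to the level sets of \(\Theta\).  By
\eqref{eq:constraints}, \(u=\mathcal U[\ell u_h,\sigma]\) for \(u\in K'\).
Conversely, suppose that \(W\in L^2\) is divergence-free and compactly supported
in \(\Lambda\).  Then \(\mathcal U[W,\sigma]\in H\), as one sees by mollifying
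\(W\).  If also \(W\cdot\nabla_h\ell=0\), then \(\mathcal U[W,\sigma]\in K'\).
Here and below, mollification means convolution in the coordinate \(x_h\).  For
small radii it is well defined near any compact subset of \(\Lambda\).

\begin{definition}[Hartmann friction]
For \(u\in K'\), put
\[
  q(u)=2\int_\Lambda|u|^2\,dx_h=\int_\Omega\frac2\ell\,|u|^2\,dx.
\]
Let \(K_q=\{u\in K:q(u)<\infty\}\).  Let \(K_c'\) be the set of elements of
\(K'\) with compact support in \(\Lambda\), and put \(K_c=K\cap K_c'\).
\end{definition}

Since \(\ell\) is bounded, \(|u|^2\le Cq(u)\).  Hence \(K_q\) is a Hilbert space
for the bilinear form associated with \(q\).

\subsection{Approximation away from the characteristic set}

We need the theorem of Havin and Bagby
\cite[Theorems~6.2.1 and~9.1.3]{AdamsHedberg}, transferred to
\(\partial\Omega\) by charts.  Write \(\Delta_r(x)=\partial\Omega\cap B_r(x)\),
and let \(\avg\) denote the mean value.  If \(\mathcal F\subset\partial\Omega\)
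is closed, \(v\in H^1(\partial\Omega)\), and
\(\avg_{\Delta_r(x)}|v|\to0\) as \(r\to0\) for every \(x\in\mathcal F\), then
\(v\) is a limit in \(H^1(\partial\Omega)\) of smooth functions vanishing near
\(\mathcal F\).

\begin{lemma}[Values of the potential at characteristic points]
\label{lem:sard}
Let \(u\in K_q\), and write \(u\times e=\nabla\varphi\).  Then the trace of
\(\varphi\) belongs to \(H^1(\partial\Omega)\).  Moreover, there is a compact
null set \(\mathcal N\subset\R\) such that each point \(x\) of the closed set
\(\mathcal F=\Sigma\cup(\Gamma_-\setminus\Lambda)\) has a value
\(c\in\mathcal N\) with
\[
  \lim_{r\to0}\avg_{\Delta_r(x)}|\varphi-c|=0.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the trace.}
Define \(\bar u\) on \(\partial\Omega\) by
\(\bar u(\xi)=\bar u(\tau(\xi))=u(\xi)\) for \(\xi\in\Lambda\), and by zero
elsewhere.  For a smooth field \(\Psi\), we have
\(e\times\curl\Psi=\nabla\Psi_3-\partial_3\Psi\).  Since \(u\) is orthogonal to
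gradients,
\[
  \int_{\partial\Omega}\varphi\,n\cdot\curl\Psi\,dS
  =(u\times e,\curl\Psi)=-(u,\partial_3\Psi)
  =-\int_{\partial\Omega}n_3\bar u\cdot\Psi\,dS.
\]
Thus the surface gradient satisfies \(n\times\nabla_S\varphi=n_3\bar u\) in the
sense of distributions on all of \(\partial\Omega\).  The measure
\(d\mu=|n_3|\,|\bar u|^2\,dS\) has total mass \(q(u)\), and \(\mu(\Sigma)=0\).
We conclude that \(\varphi\in H^1(\partial\Omega)\) and
\begin{equation}
\label{eq:mu}
  |\nabla_S\varphi|^2\,dS=|n_3|\,d\mu.
\end{equation}

\emph{Step 2: points of \(\Sigma\).}
For small \(r\), the two-dimensional Poincar\'e inequality reads
\begin{equation}
\label{eq:poincare}
  \avg_{\Delta_r(x)}\bigl|\varphi-\avg_{\Delta_r(x)}\varphi\bigr|^2
  \le C\int_{\Delta_r(x)}|n_3|\,d\mu.
\end{equation}
If \(x\in\Sigma\), then \(|n_3|\le Cr\) on \(\Delta_r(x)\).  If \(x\) belongs to
\(\Sigma_0=\{x\in\Sigma:\nabla_Sn_3=0\}\), then \(|n_3|\le Cr^2\) there.
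Summing over dyadic radii, we find for each \(x\in\Sigma\) a number
\(\varphi^*(x)\) with \(\avg_{\Delta_r(x)}|\varphi-\varphi^*(x)|\to0\).  The same
summation shows that, if \(x,x'\in\Sigma\) are at distance at most \(r\), then
\begin{equation}
\label{eq:holder}
  |\varphi^*(x)-\varphi^*(x')|\le Cr^{d/2}\mu(\Delta_{2r}(x))^{1/2}
\end{equation}
with \(d=1\), and with \(d=2\) if both points lie in \(\Sigma_0\).  In particular
\(\varphi^*\) is continuous, and \(\mathcal N=\varphi^*(\Sigma)\) is compact.

The set \(\Sigma\setminus\Sigma_0\) is a countable union of compact smooth arcs.
Let \(\Sigma'\) be one of these arcs, with \(d=1\), or \(\Sigma_0\), with
\(d=2\).  A maximal \(r\)-separated subset \(\{x_i\}\) of \(\Sigma'\) has
\(O(r^{-d})\) elements, and the sets \(\Delta_{2r}(x_i)\) have bounded overlap.
By \eqref{eq:holder} and the Cauchy--Schwarz inequality, the measure of
\(\varphi^*(\Sigma')\) is at most
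\[
  Cr^{d/2}\sum_i\mu(\Delta_{2r}(x_i))^{1/2}
  \le C_{\Sigma'}\,\mu\bigl(\{\operatorname{dist}(\cdot,\Sigma)<2r\}\bigr)^{1/2}.
\]
This tends to zero with \(r\), so \(\mathcal N\) is null.

\emph{Step 3: points of \(\Gamma_-\setminus\Lambda\).}
Let \(\xi\) be such a point, and put \(x=\tau(\xi)\in\Sigma\).  Let
\(\mathcal B_r\) be the ball of radius \(r/4\) centered at \(x-rn(x)\).  We claim
that, for small \(r\), each point of \(\mathcal B_r\) lies on a chord whose lower
end is in \(\Delta_{Cr}(\xi)\).

Let \(d_\Omega\) be the signed distance to the wall, positive inside.  Choose
\(s_0\), smaller than the length of the chord from \(\xi\), so that
\(\nabla d_\Omega\) is within \(1/4\) of \(-n(x)\) on \(B_{2s_0}(x)\).  If
\(x'\in\mathcal B_r\), \(0\le s\le s_0\), and \(r\) is small, then
\[
  d_\Omega(x'-se)\ge d_\Omega(x-se)+\tfrac34r-\tfrac14\cdot\tfrac54r>0.
\]
The middle part of the chord from \(\xi\) is at positive distance from the wall,
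and near \(\xi\) the domain is a smooth epigraph.  This proves the claim.

The Poincar\'e and trace inequalities on \(\Omega\cap B_{2r}(x)\) give
\[
  \avg_{\mathcal B_r}\bigl|\varphi-\avg_{\Delta_r(x)}\varphi\bigr|^2
  \le\frac Cr\int_{\Omega\cap B_{2r}(x)}|u|^2\,dx
  \le C\mu\bigl(\{\xi'\in\Lambda:|\xi'_h-x_h|<2r\}\bigr)\longrightarrow0.
\]
Here we used that a chord meets \(B_{2r}(x)\) in length at most \(4r\).  Hence
\(\avg_{\mathcal B_r}|\varphi-\varphi^*(x)|\to0\).  Since
\(\partial_3\varphi=0\), the claim shows that the mean of
\(|\varphi-\varphi^*(x)|\) also tends to zero over a subset of
\(\Delta_{Cr}(\xi)\) of area at least \(cr^2\).  By \eqref{eq:poincare} at
\(\xi\), the same holds over all of \(\Delta_{Cr}(\xi)\).
\end{proof}

\begin{proposition}[Density]
\label{prop:density}
The space \(K_c\) is dense in \((K_q,q)\).
\end{proposition}

\begin{proof}
Let \(u\in K_q\), and keep the notation of Lemma~\ref{lem:sard}.  The gradient of
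a Sobolev function vanishes almost everywhere on the preimage of a null set.  By
\eqref{eq:mu}, the image of \(\mu\) under \(\varphi\) is therefore absolutely
continuous.

Given \(\delta>0\), choose a smooth \(G:\R\to[0,1]\) that vanishes on
\(\mathcal N\) and equals \(1\) outside a bounded open set
\(\mathcal N_\delta\) of measure less than \(\delta\).  The Havin--Bagby theorem
applies to \(G(\varphi)\) and \(\mathcal F\).  Since \(\mathcal F\) contains the
boundary of \(\Lambda\) in \(\partial\Omega\), there are
\(f_k\in C_c^\infty(\Lambda)\) converging to \(G(\varphi)\) in
\(H^1(\Lambda,dS)\).  The gradients of \(\varphi\) and \(G(\varphi)\) are
parallel, so
\[
  \int_\Lambda|\nabla_S\varphi\times\nabla_Sf_k|\,dS\longrightarrow0.
\]
By Sard's theorem and the coarea formula, we can choose regular values
\(c_k\in(1/3,2/3)\) with the following property.  On the finite union of closed
curves \(\mathcal C_k=\{f_k=c_k\}\), the trace of \(\varphi\) is absolutely
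continuous, and its total variation tends to zero.  Thus
\(\varphi(\mathcal C_k)\) is a compact set whose measure tends to zero.  Choose
smooth \(G_k:\R\to[0,1]\) that vanish on \(\varphi(\mathcal C_k)\) and equal
\(1\) outside sets whose measures tend to zero.  Put
\[
  \omega_k=\mathbf 1_{\{f_k>c_k\}}\,G_k(\varphi),\qquad u^k=\omega_ku.
\]

Let \(\Phi_k\) be a primitive of \(G_k\).  Since
\(u_h=(-\partial_2\varphi,\partial_1\varphi)\), the field \(G_k(\varphi)u_h\) is
the rotated gradient of \(\Phi_k(\varphi)\).  This function is constant on each
component of \(\mathcal C_k\), so \(\omega_ku_h\) is divergence-free on
\(\Lambda\).  It is also orthogonal to \(\nabla_h\ell\).  By
\S\ref{ss:columns}, \(u^k=\mathcal U[\ell\omega_ku_h,\sigma]\in K_c'\).

On \(\Lambda\cap\{\varphi\notin\mathcal N_\delta\}\), both \(f_k\) and
\(G_k(\varphi)\) tend to \(1\) in \(\mu\)-measure.  Hence
\[
  \limsup_{k\to\infty}q(u-u^k)\le2\mu(\{\varphi\in\mathcal N_\delta\}),
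\]
and the right-hand side tends to zero with \(\delta\).  A diagonal choice gives
\(u^k\in K_c'\) with \(q(u-u^k)\to0\).

If \(\Omega\) is not simply connected, \(u^k\) may carry a current.  However,
\(J\) maps \(K_c'\) into the space of curl-free elements of \(H\), which is
finite-dimensional \cite[Appendix~I]{Temam}.  Choose a linear right inverse
\(\mathcal R:J(K_c')\to K_c'\).  Since \(Ju^k\to Ju=0\), the fields
\(u^k-\mathcal RJu^k\in K_c\) converge to \(u\) in \(K_q\).
\end{proof}

\section{The Hartmann limit of the stationary linear problem}
\label{sec:limit}

In the first two subsections the wall is insulating.  On the chords over
\(\Lambda\), set
\[
  \zeta_-=x_3-\gamma_-,\qquad\zeta_+=\gamma_+-x_3,\qquad
  a_\pm=\bigl(1+|\nabla_h\gamma_\pm|^2\bigr)^{1/2},\qquad
  E_\pm=\exp(-M\zeta_\pm/a_\pm^2).
\]
Thus \(a_\pm\) is the length of \(\nabla\zeta_\pm\), and \(E_\pm\) is the
classical Hartmann profile on an inclined wall.  It satisfies
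\begin{equation}
\label{eq:profile}
  \int_0^\infty E_\pm^2\,d\zeta_\pm=\frac{a_\pm^2}{2M},
  \qquad
  \nabla E_\pm=-\frac M{a_\pm^2}E_\pm\nabla\zeta_\pm+O(M\zeta_\pm E_\pm).
\end{equation}
Over a compact subset of \(\Lambda\), the last term is bounded pointwise and is
\(O(M^{-1/2})\) in \(L^2\).  Fix a smooth \(\chi:[0,1]\to[0,1]\) that equals
\(1\) near \(0\) and vanishes on \([1/3,1]\).  Put \(\chi_-=\chi(\sigma)\) and
\(\chi_+=\chi(1-\sigma)\).

\subsection{The lower bound}

\begin{lemma}[Lower bound for the dissipation]
\label{lem:liminf}
Along a sequence \(M\to\infty\), let \(u_M\in V\) satisfy \(Q(u_M)\le CM\) and
\(u_M\rightharpoonup u\) in \(H\).  Then \(u\in K_q\) and
\(q(u)\le\liminf Q(u_M)/M\).
\end{lemma}

\begin{proof}
The currents \(j_M=Ju_M\) tend to zero in \(L^2\), so \(u\in K\).  We work at the
lower ends of the chords and omit the subscript from \(\zeta,a,E\).  For
\(\psi\in C_c^\infty(\Lambda)^3\), the field \(\Psi=\chi_-(1-E)\psi\) belongs to
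\(H^1_0\).  By \eqref{eq:curl} and \eqref{eq:profile},
\[
  (\partial_3u_M,\chi_-\psi)
  =(\partial_3u_M,\chi_-E\psi)
  +M\bigl(j_M,a^{-2}\chi_-E\,\nabla\zeta\times\psi\bigr)+O(|j_M|).
\]
The left-hand side equals \(-(u_M,\psi\,\partial_3\chi_-)\), and it tends to
\(\int_\Lambda u\cdot\psi\,dx_h\).  On the right, write
\(e=a^{-2}\nabla\zeta+Y\), so that \(Y\cdot\nabla\zeta=0\).  Integration by parts
and \eqref{eq:profile} give \((Y\cdot\nabla u_M,\chi_-E\psi)=O(M^{-1/2})\).
Therefore
\begin{align*}
  \Bigl|\int_\Lambda u\cdot\psi\,dx_h\Bigr|
  &\le\liminf\int a^{-1}\chi_-E\,|\psi|\bigl(|\nabla u_M|+M|j_M|\bigr)\,dx\\
  &\le\Bigl(\int_\Lambda|\psi|^2\,dx_h\Bigr)^{1/2}
  \liminf\Bigl(\frac1M\int_{\{\sigma<1/3\}}
  \bigl(|\nabla u_M|^2+M^2|j_M|^2\bigr)\,dx\Bigr)^{1/2}.
\end{align*}
Since \(\psi\) is arbitrary, the region \(\{\sigma<1/3\}\) contributes at least
\(\int_\Lambda|u|^2\,dx_h\) to \(\liminf Q(u_M)/M\).  The same argument applies
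to the disjoint region \(\{\sigma>2/3\}\).
\end{proof}

\subsection{Recovery by Hartmann layers}

\begin{lemma}[Recovery sequence]
\label{lem:recovery}
For each \(v\in K_c\) there are \(v_M\in V\) such that, as \(M\to\infty\),
\[
  v_M\to v\ \text{ in }H,\qquad
  \limsup Q(v_M)/M\le q(v),\qquad
  |v_M|_\tn=o(M^{1/2}).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on \(v\).  Let \(W=\ell v_h\), and let
\(W_\delta\) be its mollification at scale \(\delta\).  Since \(W\in L^2\), we
have \(\delta|\nabla W_\delta|\to0\) as \(\delta\to0\).  We can therefore choose
\(\delta=\delta(M)\) so that
\begin{equation}
\label{eq:delta}
  \delta=o(M^{-1/2}),\qquad|\nabla W_\delta|=o(M^{1/2}).
\end{equation}
Define \(v_M=\mathcal U[W_\delta,\Theta_M]\), where
\[
  \Theta_M=\sigma-\frac{a_-^2}{M\ell}\chi_-(1-E_-)
  +\frac{a_+^2}{M\ell}\chi_+(1-E_+).
\]
The gradient of \(\Theta_M\) vanishes at both ends of each chord, so
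\(v_M\in V\).  By \eqref{eq:profile},
\[
  \nabla\Theta_M=\nabla\sigma-\ell^{-1}\chi_-E_-\nabla\zeta_-
  +\ell^{-1}\chi_+E_+\nabla\zeta_++r_M,
\]
where \(r_M=O(1/M)\) and \(\nabla r_M=O(1)\) pointwise over the support of
\(W_\delta\).  Hence
\[
  v_M=v^\delta-\chi_-E_-v_-^\delta-\chi_+E_+v_+^\delta+R_M,
\]
with
\[
  v^\delta=\mathcal U[W_\delta,\sigma],\qquad
  v_\pm^\delta=\ell^{-1}(W_\delta,W_\delta\cdot\nabla_h\gamma_\pm),\qquad
  M|R_M|+\|R_M\|\le C.
\]
By \eqref{eq:constraints}, \(v^\delta\to v\) in \(L^2(\Omega)\) and
\(v_\pm^\delta\to v\) in \(L^2(\Lambda,dx_h)\).  In particular \(v_M\to v\).

Up to \(o(M^{1/2})\) in \(L^2\), the gradient of \(v_M\) is
\(\sum_\pm Ma_\pm^{-2}\chi_\pm E_\pm\,v_\pm^\delta\otimes\nabla\zeta_\pm\).  By
\eqref{eq:profile},
\begin{equation}
\label{eq:visc}
  \limsup\|v_M\|^2/M\le\tfrac12q(v).
\end{equation}
For \(Z\in\mathcal Z\) we have \(Z\cdot\nabla\zeta_\pm=O(\zeta_\pm)\), so the
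same expansion gives \(|v_M|_\tn=o(M^{1/2})\).

Finally, \(|Jv_M|\) is the \(L^2\)-distance from \(v_M\times e\) to the
gradients.  Write \(v\times e=\nabla\varphi\).  The function \(\varphi\) is
locally constant on \(\Lambda\setminus\supp v\), so mollifying it near
\(\supp v\) changes it only over a compact subset of \(\Lambda\).  The result
\(\varphi_\delta\) belongs to \(H^1(\Omega)\), and
\[
  |v^\delta\times e-\nabla\varphi_\delta|
  =|\ell^{-1}(\ell v_h)_\delta-(v_h)_\delta|\le C\delta.
\]
In each layer, write \(v_\pm^\delta\times e=c_\pm\nabla\zeta_\pm+i_\pm\), with
\(i_\pm\) orthogonal to \(\nabla\zeta_\pm\).  Since \(v_\pm^\delta\) is tangent
to the wall, \(n\times(v_\pm^\delta\times e)=n_3v_\pm^\delta\).  Thus
\(|i_\pm|=|v_\pm^\delta|/a_\pm\) pointwise.  The other part is almost a gradient:
\[
  \bigl|\chi_\pm E_\pm c_\pm\nabla\zeta_\pm
  +\nabla(M^{-1}a_\pm^2\chi_\pm E_\pm c_\pm)\bigr|
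  \le CM^{-1}(1+|\nabla W_\delta|).
\]
By \eqref{eq:delta}, it follows that
\(M|Jv_M|\le M|\sum_\pm\chi_\pm E_\pm i_\pm|+o(M^{1/2})\).  Then
\eqref{eq:profile} gives \(\limsup M|Jv_M|^2\le\frac12q(v)\).  Adding
\eqref{eq:visc} completes the proof.
\end{proof}

\subsection{Non-concentration}

We return to both types of wall.  Put \(S_M=ML^{-1}\).  By \eqref{eq:gap},
\begin{equation}
\label{eq:SM}
  0\le S_M\le\lambda^{-1},\qquad Q(S_Mh)=M(h,S_Mh)\le\lambda^{-1}M|h|^2.
\end{equation}
For a conducting wall, set \(S_\infty=0\).  For an insulating wall, let
\(S_\infty h\) be the minimizer of \(\mathcal E(v)=q(v)-2(h,v)\) over \(K_q\).

\begin{proposition}[Strong convergence and non-concentration]
\label{prop:resolvent}
For every \(h\in H\), as \(M\to\infty\),
\[
  S_Mh\to S_\infty h\ \text{ in }H,\qquad|S_Mh|_\tn=o(M^{1/2}).
\]
\end{proposition}

\begin{proof}
Put \(u_M=S_Mh\).  By \eqref{eq:SM}, the family \((u_M)\) is bounded in \(H\),
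and its weak limit points lie in \(K\).  For a conducting wall,
Lemma~\ref{lem:conducting} gives \(u_M\rightharpoonup0\).  Then
\(Q(u_M)/M=(h,u_M)\to0\), which implies both assertions.

For an insulating wall, put \(\mathcal E_M(v)=Q(v)/M-2(h,v)\).  Then
\(\mathcal E_M(v)-\mathcal E_M(u_M)=Q(v-u_M)/M\) for \(v\in V\).
Lemma~\ref{lem:liminf} gives
\(\liminf\mathcal E_M(u_M)\ge\mathcal E(S_\infty h)\).  If \(v\in K_c\) and
\(v_M\) is its recovery sequence, it follows that
\[
  \limsup Q(v_M-u_M)/M\le\mathcal E(v)-\mathcal E(S_\infty h)=q(v-S_\infty h).
\]
By \eqref{eq:gap} and Lemma~\ref{lem:recovery},
\[
  \limsup\bigl(|u_M-S_\infty h|+M^{-1/2}|u_M|_\tn\bigr)
  \le Cq(v-S_\infty h)^{1/2},
\]
with \(C\) independent of \(v\).  Proposition~\ref{prop:density} makes the
right-hand side arbitrarily small.
\end{proof}

\section{Uniform estimates for the linear flow}
\label{sec:linear}

Fix \(R>0\) and a compact set \(\mathcal G\subset H\).  From now on
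\(\|u_0\|\le R\) and \(g\in\mathcal G\).  Constants may depend on \(\Omega\),
\(R\), and \(\mathcal G\), but not on \(M\) or on time.  The linear flow is
\[
  U(t)=\exp(-tL)u_0+\bigl(1-\exp(-tL)\bigr)S_Mg.
\]

\subsection{Critical bounds}

\begin{lemma}[Bounds for the linear flow]
\label{lem:linear}
For all \(t>0\),
\begin{equation}
\label{eq:lin1}
  |U|\le C,\qquad Q(U)\le C\min\{M^2,t^{-1}\}+CM,\qquad Q(U_t)\le Ct^{-3}.
\end{equation}
For \(t\le1/M\),
\begin{equation}
\label{eq:lin2}
  |U(t)|_\tn^2+\int_0^tQ_1(U)\le C(1+M^2t).
\end{equation}
Moreover, \(\int_IQ(U)\le C\) for each interval \(I\) of length at most \(1/M\),
and
\begin{equation}
\label{eq:lin3}
  \sup_{t\ge0}Q(U)^{1/2}|U|_\tn\le CM,
  \qquad
  \int_0^{1/M}Q(U)Q_1(U)\,dt\le CM^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:SM}, \(Q(U)\) is bounded by the nonincreasing function
\[
  m(t)=2Q(\exp(-tL)u_0)+2\lambda^{-1}M|g|^2.
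\]
We have \(Q(u_0)\le CM^2\) and
\(\int_0^\infty Q(\exp(-tL)u_0)\,dt=|u_0|^2/2\), which gives the bound on
\(\int_IQ(U)\).  Since \(U_t=\exp(-tL)(Mg)-L\exp(-tL)u_0\) and
\(L\ge\lambda M\), the spectral theorem gives \eqref{eq:lin1}.  It also gives
\[
  |U_t|+M^2|JU|\le CMt^{-1/2},\qquad t\le1/M.
\]
On this interval Lemma~\ref{lem:tangential}, with \(\vartheta=0\) and
\(y=D_ZU\), becomes
\[
  \frac d{dt}|y|^2+Q(y)\le CMt^{-1/2}|y|+CM^2,\qquad|y(0)|\le C.
\]
Integrating, and absorbing \(\sup_{[0,t]}|y|\) by Young's inequality, we obtain
\eqref{eq:lin2}.

The first bound in \eqref{eq:lin3} follows from \eqref{eq:lin1} and
\eqref{eq:lin2} for \(t\le1/M\), and from \(|U|_\tn\le C\|U\|\) afterwards.  For
the second, integrate by parts and use \(m'\le0\) with \eqref{eq:lin2}.  This
gives
\[
  \int_0^{1/M}m\,Q_1(U)\,dt\le Cm(0)+CM^2\int_0^{1/M}m\,dt\le CM^2.
  \qedhere
\]
\end{proof}

\subsection{The small parameter}

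For \(s>0\), define \(\beta_s(r)=\exp(-s/r)\) for \(r>0\), and
\(\beta_s(0)=0\).  Put
\begin{equation}
\label{eq:limitflow}
  u^\infty(s)=\beta_s(S_\infty)u_0+\bigl(1-\beta_s(S_\infty)\bigr)S_\infty g.
\end{equation}
For a conducting wall, \(u^\infty=0\).  For an insulating wall, \(u^\infty\) is
the solution, with values in \(K_q\), of the linear friction equation
\begin{equation}
\label{eq:friction}
  (\partial_su^\infty,v)+\int_\Omega\frac2\ell\,u^\infty\cdot v\,dx=(g,v),
  \qquad v\in K_q,
\end{equation}
whose initial value is the projection of \(u_0\) onto the closure of \(K_q\) in
\(H\).

\begin{lemma}[Non-concentration of the linear flow]
\label{lem:eps}
As \(M\to\infty\),
\[
  \eps_M:=M^{-1/2}\sup\bigl\{|U(t)|_\tn:
  t\ge0,\ \|u_0\|\le R,\ g\in\mathcal G\bigr\}\longrightarrow0.
\]
Moreover, \(U(s/M)\to u^\infty(s)\) in \(H\), uniformly for \(s\ge\delta\), for
each \(\delta>0\).
\end{lemma}

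\begin{proof}
Let \(0<\delta\le1\).  For \(t\le\delta/M\), \eqref{eq:lin2} gives
\(M^{-1/2}|U|_\tn\le C(M^{-1}+\delta)^{1/2}\).  For \(s\ge\delta\), write
\[
  U(s/M)=S_Mh_M,\qquad
  h_M=\alpha_s(S_M)u_0+\bigl(1-\beta_s(S_M)\bigr)g,
\]
where \(\alpha_s(r)=\beta_s(r)/r\) and \(\alpha_s(0)=0\).  With
\(\alpha_\infty=\beta_\infty=0\), the functions \(\alpha_s\) and \(\beta_s\)
depend continuously on \(s\in[\delta,\infty]\) in \(C([0,\lambda^{-1}])\).

Consider any sequence of parameters \((M,s,u_0,g)\) with \(M\to\infty\).  Along
a subsequence, \(s\) converges in \([\delta,\infty]\), while \(u_0\) and \(g\)
converge in \(H\).  By Proposition~\ref{prop:resolvent} and polynomial
approximation, every continuous function of \(S_M\) converges strongly to the
same function of \(S_\infty\).  Hence \(h_M\) converges in \(H\) to some \(h\).
Then \(S_Mh_M\to S_\infty h\), and by \eqref{eq:SM},
\[
  M^{-1/2}|S_Mh_M|_\tn\le M^{-1/2}|S_Mh|_\tn+C|h_M-h|\longrightarrow0.
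\]
This proves the uniform convergence, and also
\(\limsup\eps_M\le C\delta^{1/2}\) for every \(\delta\).
\end{proof}

Fix \(\eta\in(0,1/16]\), depending only on \(\Omega\), such that
\(4\eta C_2\le1\).  Here \(C_2\) is the constant in Lemma~\ref{lem:tangential}.

\begin{proposition}[The linear flow as source and multiplier]
\label{prop:source}
For all large \(M\) there is \(\rho\ge0\), supported in \([0,1/M]\) and
satisfying \(\int\rho\,dt\le C\), such that for all \(t>0\) and \(y\in V\),
\begin{align}
\label{eq:multU}
  |U\otimes y|^2&\le\eta Q(y)+\rho(t)|y|^2,\\
\label{eq:source}
  |b(U,U,y)|^2&\le C\eps_M\bigl(M+Q(U)\bigr)Q(y).
\end{align}
\end{proposition}

\begin{proof}
For \(t\le1/M\), \eqref{eq:P2} and Young's inequality give \eqref{eq:multU} with
\(\rho=C\eta^{-1}M^{-2}Q(U)Q_1(U)\).  Its integral is bounded by
\eqref{eq:lin3}.  For \(t>1/M\), \eqref{eq:kappa} and \eqref{eq:lin1} give
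\(\kappa(U)\le C\eps_M\le\eta\), so \eqref{eq:P1} applies.

By \eqref{eq:lin3}, both \(\kappa(U)\) and \(|JU|\,|U|_\tn\) are bounded for all
times.  Lemma~\ref{lem:self} then gives
\(|b(U,U,y)|^2\le C(\eps_M^2M+\eps_M\|U\|^2)Q(y)\), which implies
\eqref{eq:source} once \(\eps_M\le1\).
\end{proof}

\section{Global regularity and convergence to a steady state}
\label{sec:global}

Let \(M\) be so large that \(\eps_M\le1\) and
Propositions~\ref{prop:local}(ii) and~\ref{prop:source} apply.  Let \(u\) be the
maximal strong solution of \eqref{eq:main}, and put \(w=u-U\).

\subsection{Comparison in the energy norm}

\begin{lemma}[Energy comparison]
\label{lem:comparison}
For every interval \(I\subset[0,T_*)\) of length at most \(1/M\),
\[
  \sup_I|w|^2+\int_IQ(w)\,dt\le C\eps_M.
\]
In particular, \(|u|\le C\) and \(\int_IQ(u)\,dt\le C\).
\end{lemma}

\begin{proof}
Since \(w_t+Lw=-B(u,u)\), the identity \eqref{eq:error-intro} follows from
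\eqref{eq:b}.  By \eqref{eq:multU},
\[
  |b(w,w,U)|\le|U\otimes w|\,\|w\|\le(\tfrac14+\eta)Q(w)+\rho|w|^2.
\]
Together with \eqref{eq:source}, this gives
\[
  \frac d{dt}|w|^2+Q(w)\le C\eps_M\bigl(M+Q(U)\bigr)+2\rho|w|^2,\qquad w(0)=0.
\]
The integral of \(M+Q(U)\) over any interval of length \(1/M\) is bounded, and
\(Q(w)\ge\lambda M|w|^2\).  Gronwall's lemma gives \(|w|^2\le C\eps_M\).
Integration over \(I\) gives the rest.
\end{proof}

\subsection{The a priori estimate}

\begin{proposition}[Self-improvement of smallness]
\label{prop:bootstrap}
Suppose that \(T<T_*\) and \(\kappa(w)\le\eta\) on \([0,T]\).  Then
\[
  \kappa(w)\le C\eps_M^{1/4},\qquad Q(u)\le CM^2\qquad\text{on }[0,T],
\]
and \(|u_t|^2\le CM^2\exp(-\lambda Mt)\) for \(1/M\le t\le T\).  The constants do
not depend on \(T\).
\end{proposition}

\begin{proof}
All times below belong to \((0,T]\).  By \eqref{eq:P1} and \eqref{eq:multU},
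\begin{equation}
\label{eq:multu}
  |u\otimes y|^2\le4\eta Q(y)+2\rho|y|^2,\qquad y\in V.
\end{equation}

\emph{Step 1: the time derivative.}
Put \(z=u_t\).  Differentiating \eqref{eq:main} gives
\(\frac12\frac d{dt}|z|^2+Q(z)=b(z,z,u)\).  The right-hand side is at most
\(\frac14Q(z)+|u\otimes z|^2\), so
\begin{equation}
\label{eq:z}
  \frac d{dt}|z|^2+Q(z)\le4\rho|z|^2.
\end{equation}
Consequently,
\begin{equation}
\label{eq:zint}
  |z(t)|^2+\int_s^tQ(z)\le C|z(s)|^2,\qquad0<s\le t.
\end{equation}
Averaging over \(s\) and using \eqref{eq:initial}, we obtain
\(t|z(t)|^2\le CM^2\) for \(t\le t_0\).

For \(t_0\le t\le1/M\), consider \(Y=t^2|z|^2+2tQ(u)\).  We have just seen that
\(Y(t_0)\le C\).  Testing \eqref{eq:main} with \(z\) gives
\[
  |z|^2+\frac d{dt}Q(u)\le M^2|g|^2+2\|u\|\,|u\otimes z|.
\]
By \eqref{eq:multu},
\(4t\|u\|\,|u\otimes z|\le4Q(u)+t^2\bigl(\frac14Q(z)+2\rho|z|^2\bigr)\).
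Combining these bounds with \eqref{eq:z}, we find
\[
  Y'\le6\rho Y+6Q(u)+2tM^2|g|^2.
\]
Lemma~\ref{lem:comparison} and Gronwall's lemma give \(Y\le C\).

For \(t>1/M\) we have \(\rho=0\).  Then \eqref{eq:z} and \eqref{eq:gap} give the
asserted exponential decay of \(z\).  Altogether,
\begin{equation}
\label{eq:step1}
  |u_t|\le C\min\{Mt^{-1/2},t^{-1}\}\ \text{ for all }t,
  \qquad
  Q(u)\le C\min\{M^2,t^{-1}\}\ \text{ for }t\le1/M.
\end{equation}

\emph{Step 2: tangential derivatives.}
Let \(t\le1/M\) and \(y=D_Zu\).  We insert \eqref{eq:multu} and
\eqref{eq:step1} into Lemma~\ref{lem:tangential} with \(\vartheta=1\).  Since
\(4\eta C_2\le1\), the result is
\[
  \frac d{dt}|y|^2\le CMt^{-1/2}|y|+CM^2+C\rho\,(1+|y|^2).
\]
Gronwall's lemma and Young's inequality give \(|y|^2\le C(1+M^2t)\).  With
\eqref{eq:lin2}, this yields
\begin{equation}
\label{eq:step2}
  |w|_\tn^2\le C(1+M^2t),\qquad t\le1/M.
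\end{equation}

\emph{Step 3: smallness.}
For \(t\le t_0\), we have \(|Jw|\le|w|\le C\eps_M^{1/2}\), \(\|w\|\le CM\), and
\(|w|_\tn\le C\).  The definition \eqref{eq:kappa} gives
\(\kappa(w)\le C\eps_M^{1/4}\).

For \(t\ge t_0\), put \(\theta=\frac12\min\{t,1/M\}\) and \(I=[t-\theta,t]\).  By
\eqref{eq:zint}, \eqref{eq:step1}, and \eqref{eq:lin1}, we have
\(\int_IQ(w_t)\le C\theta^{-2}\).  Lemma~\ref{lem:comparison} then gives
\[
  Q(w(t))\le\frac1\theta\int_IQ(w)
  +2\Bigl(\int_IQ(w)\Bigr)^{1/2}\Bigl(\int_IQ(w_t)\Bigr)^{1/2}
  \le\frac{C\eps_M^{1/2}}\theta.
\]
In particular \(Q(u)\le CM^2\).  We also have \(|w|_\tn^2\le CM^2\theta\).  For
\(t\le1/M\) this is \eqref{eq:step2}, and for \(t\ge1/M\) it follows from
\(|w|_\tn^2\le CQ(w)\le CM\).  Hence \eqref{eq:kappa} gives
\(\kappa(w)\le C\eps_M^{1/4}\) in this case as well.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[Global regularity at large Hartmann number]
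\label{thm:main}
Let \(\Omega\subset\R^3\) be a smooth bounded domain whose no-slip wall is
either insulating or perfectly conducting.  Let \(\lambda=\lambda(\Omega)>0\) be
the constant in \eqref{eq:gap}.  For every \(R>0\) and every compact set
\(\mathcal G\subset H\), there is \(M_0\) such that the following statements hold
for \(M\ge M_0\) and \(g\in\mathcal G\).
\begin{enumerate}
\item[(i)] For every \(u_0\in V\) with \(\|u_0\|\le R\), equation
\eqref{eq:main} has a global strong solution \(u\), bounded in \(V\).  It is the
only Leray--Hopf solution with this datum.
\item[(ii)] Equation \eqref{eq:main} has exactly one steady solution
\(u_*\in V\).  Every Leray--Hopf solution \(v\), with arbitrary datum in \(H\),
satisfies
\[
  |v(t)-u_*|^2\le\exp(-\lambda Mt)\,|v(0)-u_*|^2,\qquad t\ge0.
\]
\item[(iii)] For fixed \(u_0\) and \(g\), the solutions in \textup{(i)} satisfy
\[
  \lim_{M\to\infty}\ \sup_{s\ge\delta}\,|u(s/M)-u^\infty(s)|=0
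  \qquad\text{for every }\delta>0,
\]
where \(u^\infty\) is given by \eqref{eq:limitflow}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:eps}, we can choose \(M_0\) so that the bound
\(C\eps_M^{1/4}\) in Proposition~\ref{prop:bootstrap} is at most \(\eta/2\) for
\(M\ge M_0\).  The function \(t\mapsto\kappa(w(t))\) is continuous on
\([0,T_*)\) and vanishes at \(t=0\).  By Proposition~\ref{prop:bootstrap}, it
never reaches \(\eta\).  Hence \(Q(u)\le CM^2\) on \([0,T_*)\), and
Proposition~\ref{prop:local} gives (i).  Statement (iii) follows from
Lemmas~\ref{lem:eps} and~\ref{lem:comparison}.

For (ii), take any solution \(u\) from (i).  Since \(|u_t|\) decays
exponentially, \(u(t)\) converges in \(H\) to some \(u_*\).  As \(u\) is bounded
in \(V\), the convergence also holds weakly in \(V\) and strongly in \(L^4\).
Thus \(u_*\) is a steady solution.  Passing to the limit in \eqref{eq:multu}, we
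obtain
\begin{equation}
\label{eq:steady}
  |u_*\otimes y|^2\le\tfrac14Q(y),\qquad y\in V.
\end{equation}

Let \(v\) be a Leray--Hopf solution, and put \(y=v-u_*\).  We combine the energy
inequality for \(v\), its equation tested with \(u_*\), and the steady equation
tested with \(y\).  This gives
\[
  \tfrac12|y(t)|^2+\int_s^tQ(y)\le\tfrac12|y(s)|^2+\int_s^tb(y,y,u_*)
  \qquad(t\ge s)
\]
for \(s=0\) and almost every \(s>0\).  By \eqref{eq:steady},
\(|b(y,y,u_*)|\le\frac12Q(y)\).  Hence
\(|y(t)|^2+\lambda M\int_s^t|y|^2\le|y(s)|^2\) for the same \(s\) and \(t\).  It
follows that \((1+\lambda M(t-s))|y(t)|^2\le|y(s)|^2\).  Iterating over finer and
finer partitions of \([0,t]\) proves the decay estimate.  Applied to a steady
solution \(v\), the estimate gives \(v=u_*\).
\end{proof}

\begin{remark}[Fixed forces]
A force \(f\in H\) that does not depend on \(M\) is covered by taking
\(\mathcal G=\{cf:0\le c\le1\}\) and \(g=f/M\).
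\end{remark}

\begin{example}[The insulating ball]
\label{ex:ball}
Let \(\Omega\) be the unit ball, with cylindrical coordinates
\((r,\theta,x_3)\).  Then \(\ell=2\sqrt{1-r^2}\), and \eqref{eq:constraints}
shows that \(K\) consists of the square-integrable fields \(F(r)e_\theta\).  For
\(g=0\), equation \eqref{eq:friction} gives
\[
  u^\infty(s)=\exp\Bigl(-\frac s{\sqrt{1-r^2}}\Bigr)F_0(r)\,e_\theta,
\]
where \(F_0(r)\) is the mean of \(u_0\cdot e_\theta\) over the part of the
cylinder of radius \(r\) inside the ball.  Thus a decay rate of order \(M\) in
Theorem~\ref{thm:main}(ii) cannot be improved in general.
\end{example}

\section{Concluding remarks}
\label{sec:conclusion}

A sufficiently strong uniform field prevents blow-up from given \(H^1\) data in
any smooth container, and it reduces the long-time dynamics to a single steady
state.  The nonlinear argument is the same for both types of wall.  They differ
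in the proof of Proposition~\ref{prop:resolvent}, where the insulating case
requires the description of current-free flows and the exact value of the
Hartmann friction.  No convexity, simple connectivity, or nondegeneracy of the
characteristic set is used.  In particular, the container may have overhangs and
vertical portions of wall.

The threshold \(M_0\) comes from a compactness argument and is not explicit.  It
depends on \(R\), so the theorem says nothing about regularity for all data at a
fixed Hartmann number.  We have not treated containers with edges, nonuniform
fields, or the full MHD system at positive magnetic Reynolds number.  In the last
case the linear operator is no longer self-adjoint, and
Sections~\ref{sec:limit} and~\ref{sec:linear} would need a different argument.

\appendix

\section{Local theory and the initial layer}
\label{sec:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
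(i) For fixed \(M\), the operator \(M^2J^*J\) is bounded and nonnegative on
\(H\).  Existence, uniqueness, the continuation criterion, and weak--strong
uniqueness are therefore proved exactly as for the Navier--Stokes equations
\cite[Chapter~III]{Temam}, \cite{RRS}.  The difference quotients
\(z^h=(u(\cdot+h)-u)/h\) satisfy
\[
  \frac d{dt}|z^h|^2+\|z^h\|^2\le C\|u\|^4|z^h|^2,
\]
and they are bounded in \(L^2(0,T;H)\).  Multiplying by \(t\) and letting
\(h\to0\), we obtain \(t^{1/2}u_t\in L^\infty(0,T;H)\cap L^2(0,T;V)\).  The
differentiated equation then gives \(u_{tt}\in L^2_{\rm loc}((0,T_*);V')\), and
hence the continuity of \(u_t\) in \(H\).

(ii) We use two classical facts about smooth bounded domains.  The Stokes
semigroup is bounded on \(H\cap L^4\) \cite{Giga}.  The projections \(P_\sigma\)
and \(\Pi\) are bounded on \(L^4\), by the \(W^{1,4}\)-estimates for the Neumann
and Dirichlet problems; see \cite{FujiwaraMorimoto} for \(P_\sigma\).  Thus
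\(J^*J\) is bounded on \(H\cap L^4\).  In addition, the inequality
\(\|v\|_{L^4}\le C|v|^{1/4}\|v\|^{3/4}\) and the spectral theorem give
\[
  \|\exp(-tA)g\|_{L^4}\le Ct^{-3/8}|g|,
  \qquad
  \|\exp(-tA)B(u,u)\|_{L^4}\le Ct^{-7/8}\|u\|_{L^4}^2.
\]
By Duhamel's formula, \(N(t)=\sup_{[0,t]}\|u\|_{L^4}\) satisfies
\[
  N(t)\le C_0\bigl(R_1+Mt^{5/8}R_1+M^2t\,N(t)+t^{1/8}N(t)^2\bigr),
  \qquad N(0)\le C_0R_1,
\]
with \(C_0=C_0(\Omega)\ge1\).  Take \(c_0=1/(2C_0)\).  For \(t\le t_0\), we get
\(N\le4C_0R_1+2C_0M^{-1/4}N^2\).  If \(M\) is large, continuity gives
\(N\le8C_0R_1\) on \([0,t_0]\cap[0,T_*)\).

On this interval,
\(|B(u,u)|\le\|u\|_{L^4}\|\nabla u\|_{L^4}\le C\|u\|^{1/4}|Au|^{3/4}\) and
\(|M^2J^*Ju-Mg|\le CM^2\).  Testing \eqref{eq:main} with \(Au\) yields
\[
  \frac d{dt}\|u\|^2+|Au|^2\le C\|u\|^2+CM^4.
\]
Hence \(T_*>t_0\) and \(\sup_{[0,t_0]}\|u\|^2+\int_0^{t_0}|Au|^2\le CM^2\).
Since \(|u_t|\le C|Au|+CM^2\), this proves \eqref{eq:initial}.
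\end{proof}

\begin{thebibliography}{99}

\bibitem{AdamsHedberg}
D.~R. Adams and L.~I. Hedberg,
\emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{Alboussiere}
T.~Alboussi\`ere,
A geostrophic-like model for large-Hartmann-number flows,
\emph{J. Fluid Mech.} \textbf{521} (2004).

\bibitem{BMN}
A.~Babin, A.~Mahalov, and B.~Nicolaenko,
Global regularity of 3D rotating Navier--Stokes equations for resonant domains,
\emph{Indiana Univ. Math. J.} \textbf{48} (1999).

\bibitem{BSS}
C.~Bardos, C.~Sulem, and P.-L. Sulem,
Longtime dynamics of a conductive fluid in the presence of a strong magnetic
field, \emph{Trans. Amer. Math. Soc.} \textbf{305} (1988).

\bibitem{CaiLei}
Y.~Cai and Z.~Lei,
Global well-posedness of the incompressible magnetohydrodynamics,
\emph{Arch. Ration. Mech. Anal.} \textbf{228} (2018).

\bibitem{CaoWu}
C.~Cao and J.~Wu,
Global regularity for the 2D MHD equations with mixed partial dissipation and
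magnetic diffusion, \emph{Adv. Math.} \textbf{226} (2011).

\bibitem{CDGG}
J.-Y. Chemin, B.~Desjardins, I.~Gallagher, and E.~Grenier,
\emph{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{CFG}
J.-Y. Chemin, F.~Fanelli, and I.~Gallagher,
Ekman boundary layers in a domain with topography, arXiv:2407.17050.

\bibitem{DDG}
B.~Desjardins, E.~Dormy, and E.~Grenier,
Stability of mixed Ekman--Hartmann boundary layers,
\emph{Nonlinearity} \textbf{12} (1999).

\bibitem{FujiwaraMorimoto}
D.~Fujiwara and H.~Morimoto,
An \(L_r\)-theorem of the Helmholtz decomposition of vector fields,
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{24} (1977).

\bibitem{GalletDoering}
B.~Gallet and C.~R. Doering,
Exact two-dimensionalization of low-magnetic-Reynolds-number flows subject to a
strong magnetic field, \emph{J. Fluid Mech.} \textbf{773} (2015);
arXiv:1505.05662.

\bibitem{Gantumur}
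T.~Gantumur,
Projectional continuous data assimilation on the torus: resonant and kernel-free
regimes, arXiv preprint, July 2026.

\bibitem{GVP}
D.~G\'erard-Varet and M.~Prestipino,
Formal derivation and stability analysis of boundary layer models in MHD,
\emph{Z. Angew. Math. Phys.} \textbf{68} (2017).

\bibitem{Giga}
Y.~Giga,
Analyticity of the semigroup generated by the Stokes operator in \(L_r\) spaces,
\emph{Math. Z.} \textbf{178} (1981).

\bibitem{HeXuYu}
L.-B. He, L.~Xu, and P.~Yu,
On global dynamics of three dimensional magnetohydrodynamics: nonlinear
stability of Alfv\'en waves, \emph{Ann. PDE} \textbf{4} (2018).

\bibitem{Heywood}
J.~G. Heywood,
The Navier--Stokes equations: on the existence, regularity and decay of
solutions, \emph{Indiana Univ. Math. J.} \textbf{29} (1980).

\bibitem{Kulikovskii}
A.~G. Kulikovskii,
Slow steady flows of a conducting fluid at large Hartmann numbers,
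\emph{Fluid Dynamics} \textbf{3} (1968).

\bibitem{Ladyzhenskaya}
O.~A. Ladyzhenskaya,
\emph{The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed.,
Gordon and Breach, 1969.

\bibitem{MasmoudiRousset}
N.~Masmoudi and F.~Rousset,
Uniform regularity for the Navier--Stokes equation with Navier boundary
condition, \emph{Arch. Ration. Mech. Anal.} \textbf{203} (2012).

\bibitem{Mosco}
U.~Mosco,
Composite media and asymptotic Dirichlet forms,
\emph{J. Funct. Anal.} \textbf{123} (1994).

\bibitem{PotheratAlboussiere}
A.~Poth\'erat and T.~Alboussi\`ere,
Bounds on the attractor dimension for low-\(Rm\) wall-bound magnetohydrodynamic
turbulence, \emph{Phys. Fluids} \textbf{18} (2006); arXiv:2006.03881.

\bibitem{Roberts}
P.~H. Roberts,
Singularities of Hartmann layers,
\emph{Proc. Roy. Soc. London Ser. A} \textbf{300} (1967).

\bibitem{RRS}
J.~C. Robinson, J.~L. Rodrigo, and W.~Sadowski,
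\emph{The Three-Dimensional Navier--Stokes Equations},
Cambridge University Press, 2016.

\bibitem{Shercliff}
J.~A. Shercliff,
Steady motion of conducting fluids in pipes under transverse magnetic fields,
\emph{Proc. Cambridge Philos. Soc.} \textbf{49} (1953).

\bibitem{SommeriaMoreau}
J.~Sommeria and R.~Moreau,
Why, how, and when, MHD turbulence becomes two-dimensional,
\emph{J. Fluid Mech.} \textbf{118} (1982).

\bibitem{Temam}
R.~Temam,
\emph{Navier--Stokes Equations: Theory and Numerical Analysis},
AMS Chelsea, 2001.

\bibitem{WeiZhang}
D.~Wei and Z.~Zhang,
Global well-posedness of the MHD equations in a homogeneous magnetic field,
\emph{Anal. PDE} \textbf{10} (2017).

\end{thebibliography}

\end{document}
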